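# A sphere theorem and a sharp gap theorem for embeddable CR three-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a closed embeddable CR three-manifold with nonnegative CR Yamabe constant and positive total $Q'$-curvature is diffeomorphic to a spherical space form. No assumption is made on its covers. We classify the borderline manifolds with infinite fundamental group up to CR equivalence. We also prove that, in the non-simply-connected case, the total $Q'$-curvature is at most $8\pi^2$, with equality only for the standard $\mathbb{RP}^3$.

## 1. Introduction

Throughout, $M$ is a closed, connected, strictly pseudoconvex CR three-manifold with contact structure $\xi$ and CR Yamabe constant $Y$. If $M$ is embeddable, $\mathcal Q'$ denotes its total $Q'$-curvature, normalized to equal $16\pi^2$ on the standard sphere.

### Known results

If $M$ is embeddable and $Y\ge0$, then $\mathcal Q'\le16\pi^2$, with equality only for the standard sphere (Case–Yang [CY1], Takeuchi [T]). The strongest topological results we know of are those of Case and Yang [CY2]. They call $M$ *universally embeddable* if all its finite covers are embeddable, and prove the following.

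* If $M$ is universally embeddable, $Y\ge 0$ and $\mathcal Q'>0$, then $(M,\xi)$ is a quotient of the standard contact sphere and $|\pi_1(M)|\le16\pi^2/\mathcal Q'$. In particular, it is the standard contact sphere if $\mathcal Q'>8\pi^2$.
* If $M$ is embeddable, $Y=0$ and $\mathcal Q'\ge0$, then $M$ is a compact quotient of the Heisenberg group $\mathbb H$.

The first result is proved by applying $\mathcal Q'\le 16\pi^2$ to covers. Since embeddability does not pass to covers, that argument does not apply to general embeddable manifolds.

Case and Yang ask whether their sphere and gap theorems hold under embeddability alone. They also propose that an embeddable $M$ with $Y\ge0$ and $\mathcal Q'\ge0$ should be a quotient of the contact sphere, of the standard CR manifold $S^1\times S^2$, or of $\mathbb H$.

### New results

The *standard CR cylinder* is $\mathbb H\setminus\{0\}\cong\mathbb R\times S^2$. It is the universal cover of the standard $S^1\times S^2$.

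**Theorem A.** *Let $M$ be embeddable, with $Y\ge0$ and $\mathcal Q'\ge0$. Then one of the following holds.*

1. *$M$ is diffeomorphic to a spherical space form $S^3/\Gamma$.*
2. *$Y>0$, $\mathcal Q'=0$, and $M$ is CR equivalent to a compact quotient of the standard CR cylinder.*
3. *$Y=\mathcal Q'=0$, and $M$ is CR equivalent to a compact quotient of $\mathbb H$.*

*In particular, if $\mathcal Q'>0$, then $M$ is diffeomorphic to a spherical space form.*

The case $Y=0$ is the result of [CY2] quoted above. The case $Y>0$ is new. The rigidity in (2) is new even for universally embeddable manifolds.

**Theorem B.** *Let $M$ be embeddable with $Y\ge0$. If $M$ is not simply connected, then*
$$\mathcal Q'\le 8\pi^2,$$
*with equality if and only if $M$ is CR equivalent to the standard $\mathbb{RP}^3$. Consequently, if $\mathcal Q'>8\pi^2$, then $(M,\xi)$ is contact diffeomorphic to the standard contact sphere.*

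**Corollary C.** *Let $M$ be embeddable, with $Y\ge0$ and $\mathcal Q'>0$. Then $(M,\xi)$ is contact diffeomorphic to a quotient of the standard contact sphere if and only if $\xi$ is universally tight.*

Thus universal embeddability can be dropped from the smooth sphere theorem and from the gap theorem. In the contact sphere theorem it can be replaced by a necessary topological condition.

The improvement is strict. The $\mathbb Z_2$-quotients of the Rossi spheres with small nonzero parameter are embeddable and universally tight, with $Y>0$ and $\mathcal Q'>0$, but they are not universally embeddable [CY2, §§1, 4].

Two questions from [CY2] remain open. We do not show that universal tightness is automatic in case (1) when $\mathcal Q'<8\pi^2$. We also do not prove $|\pi_1(M)|\le16\pi^2/\mathcal Q'$ without universal embeddability.

### Method

The main tool is a local divergence inequality (§3) for timelike solutions of the CR Yamabe operator in a flat Lorentzian bundle. The Lorentzian length of such a solution defines a contact form on $M$ itself, so embeddability is used only on $M$.

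The inequality is in the spirit of the identity of Jerison and Lee [JL] and of Bochner formulas for harmonic maps. The conformal model for case (2) is Gursky's theorem on four-manifolds with $b_1>0$ [G]. Section 5 extends to an integral hypothesis the pointwise criterion of Cao, Chang and Chen [CCC] for positive scalar curvature. Green's functions were earlier used to study $\mathcal Q'$ in [CCY].

## 2. Conventions and tools

Let $\theta$ be a positive contact form, $d\mu=\theta\wedge d\theta$, and $Z_1$ a local unitary frame, so that $d\theta=i\theta^1\wedge\theta^{\bar1}$. Put $g_H=2\theta^1\theta^{\bar1}$. The Webster metric is $\theta^2+g_H$.

Write $R$ for the Webster curvature and $A=A_{11}$ for the torsion. Subscripts denote Tanaka–Webster derivatives, with $0$ the Reeb direction. For real $u$, set
$$\Delta_bu=u_{1\bar1}+u_{\bar11},\qquad |\nabla_bu|^2=2|u_1|^2,\qquad L=-4\Delta_b+R,\qquad Y=\inf_{u\neq0}\frac{\int uLu\,d\mu}{\|u\|_4^2}.$$
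This $Y$ is four times the constant in [CY2].

We use the commutation formulas of Lee [L, §2]:
$$\begin{aligned}
u_{1\bar1}-u_{\bar11}&=iu_0,& u_{01}-u_{10}&=Au_{\bar1},\\
u_{11\bar1}-u_{1\bar11}&=iu_{10}+Ru_1,\qquad& u_{10\bar1}-u_{1\bar10}&=(\bar Au_1)_1.
\end{aligned}\tag{2.1}$$
We have $L_{\varphi^2\theta}u=\varphi^{-3}L_\theta(\varphi u)$. For $\hat\theta=e^\Upsilon\theta$ and $\hat Z_1=e^{-\Upsilon/2}Z_1$,
$$e^\Upsilon\hat R=R-2\Delta_b\Upsilon-2|\Upsilon_1|^2,\quad e^\Upsilon\hat A=A+i\Upsilon_{11}-i\Upsilon_1^2,\quad e^\Upsilon\hat u_{11}=u_{11}-2\Upsilon_1u_1.\tag{2.2}$$

### Consequences of embeddability

Define
$$I(\theta)=\int_M(R^2-4|A|^2)\,d\mu .$$
This is the integral of the $Q'$-curvature of $\theta$. If $M$ is embeddable, the following hold.

**(E1)** $\mathcal Q'\le I(\theta)$ for every positive contact form $\theta$ ([CY2, Lemma 2.4], based on [T, Theorems 1.1 and 1.5]).

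**(E2)** There is a contact form of volume one with $R=Y$ [T, Theorem 1.4].

**(E3)** The contact structure $\xi$ is tight (Eliashberg–Gromov; see [Ge, Theorem 6.5.6]).

For the contact form in (E2), property (E1) gives
$$\mathcal Q'\le Y^2-4\|A\|_2^2.\tag{2.3}$$

### Topology and analysis

By the work of Schoen–Yau, Gromov–Lawson and Perelman, a closed orientable three-manifold of positive scalar curvature is a connected sum of spherical space forms and copies of $S^1\times S^2$ [P]. By Eliashberg's theorem, a tight contact structure on $S^3$ is standard [Ge, Theorem 4.10.1].

We use the subelliptic regularity theory and Sobolev embeddings of Folland and Stein [FS]. We also use the weak Harnack inequality, which follows from Moser iteration for Hörmander operators (see [CDG]):

**(H)** Let $K,K'$ be nonempty compact subsets of a connected pseudohermitian manifold, and let $W$ be a smooth function. There is a constant $C$ such that $\int_Kh\,d\mu\le C\min_{K'}h$ for every smooth $h\ge0$ with $(-\Delta_b+W)h\ge0$.

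In particular, such an $h$ is either positive or identically zero.

### Model contact forms

On $\mathbb H=\mathbb C\times\mathbb R$, with coordinates $(z,\tau)$ and $z=x+iy$, put
$$\theta_{\mathbb H}=\tfrac12(d\tau+iz\,d\bar z-i\bar z\,dz),\qquad Z_1=\partial_z+i\bar z\partial_\tau,\qquad \rho^4=|z|^4+\tau^2 .$$
The volume form is $dx\,dy\,d\tau$. For $\kappa\ge0$ let
$$\zeta=\kappa+|z|^2-i\tau,\qquad \Theta_\kappa=|\zeta|^{-1}\theta_{\mathbb H}.$$
Thus $\Theta_0=\rho^{-2}\theta_{\mathbb H}$ is a dilation-invariant contact form on the cylinder.

For $\Upsilon=-\log|\zeta|$ we have $\Upsilon_1=-\bar z/\zeta$, $\Upsilon_{11}=2\Upsilon_1^2$ and $\Upsilon_{1\bar1}=-1/\zeta$. By (2.2), the form $\Theta_\kappa$ satisfies
$$e^\Upsilon\hat R=\frac{4\kappa+2|z|^2}{|\zeta|^2},\qquad e^\Upsilon\hat A=i\Upsilon_1^2,\qquad \hat\Upsilon_{11}=0.\tag{2.4}$$
Hence
$$(\hat R^2-4|\hat A|^2)\,d\hat\mu=\frac{16\kappa(\kappa+|z|^2)}{|\zeta|^4}\,dx\,dy\,d\tau.\tag{2.5}$$
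This measure vanishes if $\kappa=0$. If $\kappa>0$, its total mass is
$$8\pi\int_{\mathbb C}\frac{\kappa\,dx\,dy}{(\kappa+|z|^2)^{2}}=8\pi^2.$$
By scaling, the mass concentrates at the origin as $\kappa\to0$.

## 3. A divergence inequality

In this section the pseudohermitian manifold need not be compact or embeddable. Let $E$ be a flat real vector bundle with a parallel metric $\langle\cdot,\cdot\rangle$ of signature $(n,1)$. Suppose that a smooth section $U$ satisfies
$$\langle U,U\rangle=-1,\qquad LU=0.\tag{3.1}$$
Locally, $U$ is a subelliptic harmonic map into hyperbolic space $H^n\subset\mathbb R^{n,1}$.

Extend the metric complex bilinearly. It is positive definite on $U^\perp$, and we write $|v|^2=\langle v,\bar v\rangle$ for $v\in U^\perp\otimes\mathbb C$. Let $\nabla$ be the connection on $U^\perp$ obtained by projection, coupled to the Tanaka–Webster connection. Thus, for $v$ with values in $U^\perp\otimes\mathbb C$,
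$$v_j=\nabla_jv+\langle v,U_j\rangle U .$$

Define
$$p=U_1,\qquad t=U_0,\qquad s=\nabla_1p,\qquad V=\nabla_1t-2A\bar p,$$
$$q=\langle p,p\rangle,\qquad b=-iA-4q,\qquad \delta=|p|^4-|q|^2\ge0,$$
and
$$\mathcal E=|b|^2+4|s|^2+32\delta\ \ge0 .$$

**Proposition 3.1.** *There is an absolute constant $C$ such that, for every compact domain $\Omega$ with smooth, possibly empty, boundary,*
$$\int_\Omega\big(R^2-4|A|^2+\mathcal E\big)\,d\mu\le C\int_{\partial\Omega}\big(|s||p|+|V|\big)\,d\sigma .$$
*Here $d\sigma$ is the area element of the Webster metric.*

**Proof.** *Step 1: differential identities.* We have $\Delta_bU=\frac R4U$ and $\langle\Delta_bU,U\rangle=-2|p|^2$. Therefore
$$R=8|p|^2,\qquad U_{1\bar1}=|p|^2U+\tfrac i2t,\qquad U_{11}=s+qU.\tag{3.2}$$
In particular $\nabla_{\bar1}p=\frac i2t$, and so
$$R_{\bar1}=4i\langle t,\bar p\rangle+8\langle p,\bar s\rangle.\tag{3.3}$$

Put $w=q\bar p-|p|^2p$. Then
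$$\langle w,p\rangle=0,\qquad\langle w,\bar p\rangle=-\delta,\qquad |w|^2=|p|^2\delta.\tag{3.4}$$
The $U^\perp$-component of $U_{11\bar1}=U_{1\bar11}+iU_{10}+RU_1$ is
$$\nabla_{\bar1}s+q\bar p=|p|^2p+\tfrac{3i}2\nabla_1t-iA\bar p+Rp .$$
By the definitions of $V$, $b$ and $w$, this says
$$\nabla_{\bar1}s=-9w-2b\bar p+\tfrac{3i}2V.\tag{3.5}$$
Consequently
$$\langle s,\bar p\rangle_{\bar1}=|s|^2+9\delta-2b\bar q+\tfrac32\langle V,i\bar p\rangle.$$
We also have $4|A|^2-R^2=4|b|^2+32\operatorname{Re}(b\bar q)-64\delta$. Combining these gives
$$16\operatorname{Re}\langle s,\bar p\rangle_{\bar1}+4|A|^2-R^2=4|b|^2+16|s|^2+80\delta+24\operatorname{Re}\langle V,i\bar p\rangle.\tag{3.6}$$
The last term is of CR Paneitz type and has no sign. We will absorb it by adding a second divergence.

The second and fourth formulas in (2.1) give $U_{01\bar1}-U_{1\bar10}=2\operatorname{Re}(A\bar p)_{\bar1}$. Hence
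$$\operatorname{Re}(U_{01}-2A\bar p)_{\bar1}=(|p|^2U)_0 .$$
Since $U_{01}-2A\bar p=V+\langle t,p\rangle U$, projection to $U^\perp$ yields
$$\operatorname{Re}\nabla_{\bar1}V=|p|^2t-\operatorname{Re}\big(\langle t,p\rangle\bar p\big).\tag{3.7}$$

*Step 2: the correction term.* Fix $\varepsilon>0$ and set
$$r=R+\varepsilon,\qquad N=r^2+4|t|^2,\qquad \alpha=\arctan\frac{2|t|}r,\qquad F=\frac{\alpha}{2|t|},$$
with $F=1/r$ where $t=0$. The function $F$ is positive, and it is smooth because it depends smoothly on $r>0$ and $|t|^2$. Also $F|t|\le\pi/4$.

Define
$$\mathcal X=16\langle s,\bar p\rangle+24\langle V,Ft\rangle,\qquad X=i\bar p+\nabla_{\bar1}(Ft).$$
Then $\operatorname{Re}\mathcal X_{\bar1}$ is the divergence of the globally defined vector field $\operatorname{Re}(\mathcal XZ_{\bar1})$.

Where $t\ne0$, write $v_\parallel=\langle v,t/|t|\rangle$, and let $v_\perp$ be the component of $v$ orthogonal to $t$. Where $t=0$, put $v_\parallel=0$ and $v_\perp=v$. Equations (3.6) and (3.7) give
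$$\operatorname{Re}\mathcal X_{\bar1}+4|A|^2-R^2=4|b|^2+16|s|^2+80\delta+24\big(\operatorname{Re}\langle V,X\rangle+F|t|^2|p_\perp|^2\big).\tag{3.8}$$

Conjugating the definition of $V$, we obtain
$$\nabla_{\bar1}t=\bar V-ir\bar p-2i\eta,\qquad \eta:=\bar bp+4\bar w-\tfrac\varepsilon2\bar p.\tag{3.9}$$
By (3.4), $|\bar bp+4\bar w|^2=|p|^2(|b|^2+16\delta)$. Since $8|p|^2\le r$, it follows that
$$\frac{24|\eta|^2}r\le3\Big(\sqrt{|b|^2+16\delta}+\frac\varepsilon2\Big)^2.\tag{3.10}$$

*Step 3: the component along $t$.* Where $t\neq0$ we have $Ft=\frac\alpha2\,t/|t|$ and
$$d(\alpha/2)=\frac{r\,d|t|-|t|\,dr}{N}.$$
Substitute (3.3) and (3.9). The terms involving $\bar p_\parallel$ cancel, leaving
$$X_\parallel=\frac1N\Big(r\bar V_\parallel-2ir\eta_\parallel-8|t|\langle p,\bar s\rangle\Big).$$
Completing the square and applying the Cauchy–Schwarz inequality gives
$$\begin{aligned}
\operatorname{Re}(V_\parallel X_\parallel)&\ge-\frac{\big|2ir\eta_\parallel+8|t|\langle p,\bar s\rangle\big|^2}{4rN}\\
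&\ge-\frac{4|\eta_\parallel|^2+16|p|^2|s|^2}{4r}\ \ge\ -\frac{|\eta_\parallel|^2}r-\frac{|s|^2}2.
\end{aligned}\tag{3.11}$$
The resulting inequality holds trivially where $t=0$.

*Step 4: the component orthogonal to $t$.* Put $c=Fr=\alpha\cot\alpha\in(0,1]$. Since $c\ge\cos\alpha$, we have
$$1-c\le\alpha^2=4F^2|t|^2.$$
By (3.9),
$$X_\perp=F\bar V_\perp+i\Big((1-c)\bar p_\perp-c\,\frac{2\eta_\perp}r\Big).$$
Completing the square and using the convexity of $|\cdot|^2$ gives
$$\operatorname{Re}\langle V_\perp,X_\perp\rangle\ge-\frac1{4F}\Big((1-c)|p_\perp|^2+\frac{4c|\eta_\perp|^2}{r^2}\Big)\ge-F|t|^2|p_\perp|^2-\frac{|\eta_\perp|^2}r.\tag{3.12}$$

*Step 5: conclusion.* Inserting (3.10)–(3.12) into (3.8), we find
$$\operatorname{Re}\mathcal X_{\bar1}+4|A|^2-R^2\ge4|b|^2+4|s|^2+80\delta-3\Big(\sqrt{|b|^2+16\delta}+\frac\varepsilon2\Big)^2 .$$
As $\varepsilon\to0$, the right side tends to $\mathcal E$ uniformly on $\Omega$. Moreover, $|\mathcal X|\le16|s||p|+6\pi|V|$ for every $\varepsilon$. The divergence theorem finishes the proof. ∎

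**Proposition 3.2.** *Let $\widetilde M$ be a connected, simply connected pseudohermitian three-manifold. Let $U:\widetilde M\to\mathbb R^{n,1}$ be a nonconstant solution of (3.1) with $\mathcal E\equiv0$.*

*(a) The image of $U$ spans a two-plane, and $\widetilde M$ is locally CR equivalent to $\mathbb H$.*

*(b) If the Webster metric is complete, then $(\widetilde M,\theta)$ is isomorphic to $(\mathbb H\setminus\{0\},c\,\Theta_0)$ for some $c>0$.*

**Proof.** (a) We have $b=s=\delta=0$, so $w=V=0$ by (3.4) and (3.5). The equation $\delta=0$ says that $p\wedge\bar p=0$. Applying $\nabla_1$ gives $p\wedge t=0$.

Since $U$ is nonconstant, $p\ne0$ at some point. At that point $U,p,\bar p,t$ span the complexification of a Lorentzian two-plane $\Pi$. Everywhere we have
$$U_1=p,\qquad p_1=qU,\qquad p_{\bar1}=|p|^2U+\tfrac i2t,\qquad t_1=2A\bar p+\langle t,p\rangle U .$$
These equations and their conjugates form a homogeneous linear system of ODEs for $(U,p,\bar p,t)$ along each horizontal curve. A constant covector annihilating $\Pi$ therefore annihilates all four vectors along every horizontal curve from the chosen point. By Chow's theorem, $U$ takes values in $\Pi$.

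Write $U=e^fn_++e^{-f}n_-$, where $n_\pm$ are constant null vectors with $\langle n_+,n_-\rangle=-\frac12$. With the unit vector $U'=e^fn_+-e^{-f}n_-$, we have
$$p=f_1U',\qquad s=f_{11}U',\qquad b=-iA-4f_1^2.\tag{3.13}$$
Thus $Le^{\pm f}=0$, $f_{11}=0$ and $A=4if_1^2$. By the transformation laws, both forms $\theta_\pm=e^{\pm2f}\theta$ have zero curvature and zero torsion. Each is therefore locally isomorphic to $\theta_{\mathbb H}$.

(b) Let $\Phi:\widetilde M\to\mathbb H$ be a developing map with $\Phi^*\theta_{\mathbb H}=\theta_-$. By the CR Liouville theorem, a local CR diffeomorphism of $\mathbb H$ is the restriction of an element of $PU(2,1)$. It therefore pulls $\theta_{\mathbb H}$ back to $P^{-1}\theta_{\mathbb H}$, where the polynomial $P$ is either constant or a multiple of a left translate of $\rho^4$.

Since $\theta_+=e^{4f}\theta_-$, we have $e^{-4f}=P\circ\Phi$ locally for such a $P$. By connectedness the same polynomial works globally, and it is nonconstant because $f$ is. After a translation, $\Phi$ avoids the origin and
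$$\theta=e^{2f}\theta_-=c\,\Phi^*\Theta_0.$$
So $\Phi$ is a local isometry from a complete manifold to the simply connected manifold $\mathbb H\setminus\{0\}$. It is therefore a diffeomorphism. ∎

## 4. Constructing timelike solutions

**Proposition 4.1.** *Suppose $Y>0$, and suppose $\pi_1(M)$ surjects onto $\mathbb Z$ or onto a free product $\Gamma_1*\Gamma_2$ of nontrivial finite groups. Then $M$ carries a positive contact form, a flat Lorentzian bundle, and a nonparallel solution of (3.1).*

**Proof.** Fix a contact form $\theta_0$ with $R>0$, and let $\widetilde M$ be the universal cover. We define representations of $\pi_1(M)$ on $\mathbb R^{n,1}$ which preserve the future cone and depend on a parameter $\ell\ge0$.

* In the first case take $n=1$, and let a generator of $\mathbb Z$ act by the boost with translation length $\ell$.
* In the second case choose orthogonal representations of $\Gamma_1$ and $\Gamma_2$ on the same $\mathbb R^n$, each without nonzero fixed vectors. Multiples of the reduced regular representations will do. Extend them to $\mathbb R^{n,1}$ and conjugate the second by a boost of length $\ell$. Then $\Gamma_i$ has a unique fixed point $o_i\in H^n$, and $d(o_1,o_2)=\ell$.

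By homotopy invariance, we may regard the associated flat bundles as one time-oriented Lorentzian bundle $E$ with a smooth family of flat connections. Let $L_\ell$ be the operator $L_{\theta_0}$ coupled to these connections.

Fix an auxiliary Euclidean metric on $E$. Then $L_\ell$ differs from a self-adjoint sub-Laplacian by an operator of horizontal order one. Hence it is Fredholm of index zero between Folland–Stein spaces, and it satisfies subelliptic estimates locally uniformly in $\ell$.

Let $S$ be the set of $\ell\geq 0$ for which there is a smooth section $\Psi$ with both $\Psi$ and $L_\ell\Psi$ future timelike. This set is open in $[0,\infty)$. It contains $0$, because at $\ell=0$ there is a parallel timelike section and $R>0$.

*Step 1: $S$ is bounded.* Let $\ell\in S$, and view $\Psi$ as an equivariant map on $\widetilde M$. Fix a small closed ball $B\subset\widetilde M$ and put $v=\int_B\Psi\,d\mu$. The function $h=-\langle\Psi,v\rangle$ is positive and satisfies $Lh>0$. By (H), for each $\gamma\in\pi_1(M)$,
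$$-\langle\gamma v,v\rangle=\int_{\gamma B}h\,d\mu\le C_\gamma\int_Bh\,d\mu=-C_\gamma\langle v,v\rangle,$$
with $C_\gamma$ independent of $\ell$. So the normalization $\hat v\in H^n$ satisfies $\cosh d(\hat v,\gamma\hat v)\le C_\gamma$.

In the first case this bounds $\ell$. In the second case, averaging over $\Gamma_i$ is the orthogonal projection onto $\mathbb Ro_i$, so
$$\cosh^2d(\hat v,o_i)=\frac1{|\Gamma_i|}\sum_{\gamma\in\Gamma_i}\cosh d(\hat v,\gamma\hat v).$$
Hence $\ell\le d(\hat v,o_1)+d(\hat v,o_2)$ is bounded. It follows that $\ell_*=\sup S$ is finite and does not belong to $S$.

*Step 2: a maximum principle.* We claim:

$(*)$ *If $\Xi$ takes values in the closed future cone and $L_\ell\Xi$ is future timelike, then $\Xi$ is timelike.*

Otherwise there are a point $x$ and a locally parallel future null vector $\nu$ such that $h=-\langle\Xi,\nu\rangle\ge0$ vanishes at $x$. Then $Lh(x)=-4\Delta_bh(x)\le0$, whereas $Lh=-\langle L_\ell\Xi,\nu\rangle>0$. This proves $(*)$.

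Now let $\ell\in S$, with $\Psi$ as in the definition of $S$. Suppose $L_\ell\Xi$ lies in the closed future cone. Let $a\ge0$ be the least number for which $\Xi+a\Psi$ lies in that cone everywhere. If $a>0$, then $(*)$ contradicts minimality. Hence $\Xi$ lies in the closed cone.

Applying this to $\pm\Xi\in\ker L_\ell$ shows that $L_\ell$ is injective. So $L_\ell$ is invertible, and its inverse preserves the closed cone.

*Step 3: the limit.* Fix a future timelike section $\Sigma$ and a sequence $\ell_j\in S$ tending to $\ell_*$. Let $\Psi_j$ be $L_{\ell_j}^{-1}\Sigma$, rescaled to have $L^2$ norm one. Then $L_{\ell_j}\Psi_j=a_j\Sigma$ with $a_j>0$. Pairing with $\Sigma$ and integrating by parts shows that $a_j$ is bounded.

By the subelliptic estimates, a subsequence converges smoothly to a nonzero section $\Psi$ in the closed cone, with
$$L_{\ell_*}\Psi=a\Sigma,\qquad a\ge0 .$$
If $a>0$, then $(*)$ gives $\ell_*\in S$. Hence $a=0$.

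In the free product case $\Psi$ is timelike. Otherwise some function $-\langle\Psi,\nu\rangle$, with $\nu$ future null, vanishes at a point of $\widetilde M$, and hence everywhere by (H). Then $\Psi$ takes values in the ray of $\nu$, so this ray is invariant. The finite group $\Gamma_1$ must then fix $\nu$, which is impossible.

In the case of $\mathbb Z$, the bundle is a sum of two mutually dual null line bundles, and the equation decouples. Here we normalize the two components separately. The limits $h_\pm$ are positive by (H) and satisfy $L_{\ell_*}h_\pm=a_\pm\Sigma_\pm$ with $a_\pm\ge0$. Integration by parts gives
$$a_+\int_M\Sigma_+h_-\,d\mu=a_-\int_M\Sigma_-h_+\,d\mu .$$
The constants cannot both be positive, because $\ell_*\notin S$. So both vanish, and $\Psi=(h_+,h_-)$ is a timelike solution.

In either case, put
$$\varphi^2=-\langle\Psi,\Psi\rangle,\qquad\theta=\varphi^2\theta_0,\qquad U=\Psi/\varphi.\tag{4.1}$$
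By the covariance of $L$, the section $U$ solves (3.1) for $\theta$. It is not parallel, since otherwise $R_\theta=0$, contradicting $Y>0$. ∎

## 5. Positive scalar curvature

**Proposition 5.1.** *If $M$ has a contact form with $R>0$ and $\|A\|_2\le Y/2$, then $M$ admits a Riemannian metric of positive scalar curvature.*

**Proof.** *Step 1: a family of metrics.* For a smooth function $f=e^\phi$, let $g=f^2\theta^2+g_H$. We claim that
$$\tfrac12\operatorname{Scal}_g=R-\frac{\Delta_bf}f-\frac{f^2}4-\frac{|A|^2}{f^2}.\tag{5.1}$$

Write $\theta^1=(e^1+ie^2)/\sqrt2$. With indices in $\{1,2\}$, the structure equations are
$$d\theta=e^1\wedge e^2,\qquad de^i=-\omega^i{}_j\wedge e^j+a_{ij}\,\theta\wedge e^j,\qquad d\omega^1{}_2\equiv R\,e^1\wedge e^2 \pmod\theta.$$
Here $(a_{ij})$ is symmetric with eigenvalues $\pm|A|$.

Put $e^3=f\theta$ and $S_{ij}=a_{ij}/f-\frac f2\epsilon_{ij}$, where $\epsilon$ is skew and $\epsilon_{12}=1$. Substitution in the first structure equations shows that the Levi-Civita connection forms of $g$ are
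$$\widetilde\omega^i{}_j=\omega^i{}_j-\tfrac f2\epsilon_{ij}e^3,\qquad\widetilde\omega^i{}_3=S_{ij}e^j-e_i(\phi)\,e^3 .$$
The sectional curvature of $\xi$ is therefore
$$K_{12}=R-\frac{f^2}2-\det S=R-\frac{3f^2}4+\frac{|A|^2}{f^2}.$$
We have $\operatorname{div}_ge_3=0$, $\nabla^g_{e_3}e_3=-\nabla_b\phi$ and $d\mathrm{vol}_g=f\,d\mu$. Hence
$$\operatorname{Ric}(e_3,e_3)=\operatorname{div}_g(\nabla^g_{e_3}e_3)-\operatorname{tr}(S^2)=-\frac{\Delta_bf}f-\frac{2|A|^2}{f^2}+\frac{f^2}2 .$$
Adding these two curvatures proves (5.1).

If $A\equiv0$, a small constant $f$ proves the proposition. Assume from now on that $A\not\equiv0$.

*Step 2: an auxiliary equation.* We construct a smooth $h>0$ with
$$\tfrac9{16}Lh=\tfrac14h^{5/2}+|A|^2h^{-1/2}.\tag{5.2}$$

Let $W\ge0$ be smooth with $\|W\|_2\le Y/4$, and put $P_W=\frac9{16}L-W$. By Hölder's inequality and the definition of $Y$,
$$\int uP_Wu\,d\mu\ge\tfrac5{16}\int uLu\,d\mu.\tag{5.3}$$
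Thus $P_W$ is invertible. The function $\psi=P_W^{-1}|A|^2$ is smooth, and it is positive by the maximum principle and (H).

Small and large multiples of $\psi$ are respectively subsolutions and supersolutions of
$$P_Wh=|A|^2h^{-1/2}.\tag{5.4}$$
By the method of sub- and supersolutions, (5.4) has a smooth positive solution, which can be chosen above any given smooth positive subsolution.

For such a solution put $f=h^{3/4}$, and multiply (5.4) by $h^{1/2}$. Using $R>0$, we obtain
$$\frac Y2\|f\|_4^2\le\int\Big(2|\nabla_bf|^2+\frac9{16}Rf^2\Big)d\mu=\int\big(Wf^2+|A|^2\big)d\mu\le\frac Y4\|f\|_4^2+\frac{Y^2}4 .$$
Hence $\|f\|_4^2\le Y$. Equivalently, $\|\frac14h^{3/2}\|_2\le Y/4$.

We may therefore iterate. Start with $W_0=0$, let $h_j$ solve (5.4) with $W=W_j$, and set $W_{j+1}=\frac14h_j^{3/2}$. Inductively $W_{j+1}\ge W_j$. So $h_j$ is a subsolution of the next equation, and we can choose $h_{j+1}\ge h_j$.

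By (5.3),
$$\tfrac5{16}\int h_jLh_j\,d\mu\le\int|A|^2h_j^{1/2}\,d\mu.$$
Thus $h_j$ is bounded in horizontal energy and in $L^4$. Its increasing limit $h\ge h_0>0$ is a weak solution of (5.2).

The right side of (5.2) lies in $L^{8/5}$, so the Folland–Stein estimates give $h\in L^8$. The right side then lies in $L^{16/5}$, so $h$ is Hölder continuous. Bootstrapping shows that $h$ is smooth.

*Step 3: the conformal Laplacian of $g$ is positive.* Take $f=e^\phi=h^{3/4}$. For a smooth function $v$, put $u=v\sqrt f$. Discard the vertical derivative of $v$, use (5.1), and integrate by parts:
$$\frac12\int\big(8|dv|_g^2+\operatorname{Scal}_gv^2\big)d\mathrm{vol}_g\ge\int\Big[4|\nabla_bu|^2+\Big(R+\Delta_b\phi-\frac{f^2}4-\frac{|A|^2}{f^2}\Big)u^2\Big]d\mu .$$
Expanding $\int|\nabla_bu-u\nabla_b\phi|^2d\mu\ge0$ gives
$$\int|\nabla_bu|^2d\mu\ge-\int(\Delta_b\phi+|\nabla_b\phi|^2)u^2d\mu.$$
Also $3\Delta_b\phi+4|\nabla_b\phi|^2=\frac94\Delta_bh/h$. By (5.2), the quadratic form above is therefore at least
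$$\int\Big(R-\frac{9\Delta_bh}{4h}-\frac{h^{3/2}}4-|A|^2h^{-3/2}\Big)u^2d\mu=\frac7{16}\int Ru^2d\mu .$$
So the conformal Laplacian of $g$ is positive, and $g$ is conformal to a metric of positive scalar curvature. ∎

## 6. Proofs of Theorem A and Corollary C

**Proof of Theorem A.** If $Y=0$, then $\mathcal Q'=0$ by (2.3), and (3) holds by [CY2, Theorem 1.3].

Suppose $Y>0$. By (2.3), the contact form in (E2) satisfies $\|A\|_2\le Y/2$. By Proposition 5.1, $M$ admits positive scalar curvature. It is therefore a connected sum of spherical space forms and copies of $S^1\times S^2$.

If (1) fails, there is an $S^1\times S^2$ summand, or there are at least two nontrivial spherical summands. In either case Proposition 4.1 applies. For the resulting $\theta$ and $U$, property (E1) and Proposition 3.1 give
$$0\le\mathcal Q'\le I(\theta)\le-\int_M\mathcal E\,d\mu\le0 .$$
Hence $\mathcal Q'=0$ and $\mathcal E\equiv0$. Proposition 3.2(b), applied to the universal cover, gives (2). ∎

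**Proof of Corollary C.** By Theorem A, the universal cover is $S^3$. By Eliashberg's theorem, the lifted contact structure is standard exactly when it is tight. ∎

## 7. Proof of Theorem B

We may assume $\mathcal Q'>0$. Then $Y>0$ by (2.3), and $M$ is diffeomorphic to $S^3/\Gamma$ by Theorem A. If $\Gamma$ is trivial, then $\xi$ is standard by (E3). It remains to prove the inequality and its equality case when $k=|\Gamma|\ge2$.

*Step 1: a solution with one pole.* Fix a contact form $\theta_0$, a point $x_0\in M$, and a lift $\tilde x_0$ to the universal cover $\widetilde M$. The cover has a contact form of positive Webster curvature, so $L_{\theta_0}$ has a positive Green's function there. Let $G_\gamma$ be the Green's function with pole $\gamma\tilde x_0$.

Give $\mathbb R^\Gamma$ the permutation-invariant form
$$\langle x,x\rangle=\sum_\gamma x_\gamma^2-\Big(\sum_\gamma x_\gamma\Big)^2 .$$
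It has signature $(k-1,1)$, and the standard basis vectors are null. Away from the poles, the equivariant map $\Psi=(G_\gamma)_\gamma$ is timelike and satisfies $L\Psi=0$. Formula (4.1) thus defines a contact form $\theta$ and a solution $U$ of (3.1) on $M\setminus\{x_0\}$.

*Step 2: the end is asymptotically cylindrical.* Choose $\theta_0$ and CR normal coordinates at $\tilde x_0$ as in [CMY]. In these coordinates the Green's function $G$ with pole $\tilde x_0$ satisfies
$$G=c_0\rho^{-2}+O(1),\qquad c_0>0.$$
This local expansion does not require embeddability.

Let $D_\lambda(z,\tau)=(\lambda z,\lambda^2\tau)$. As $\lambda\to0$, the pulled-back CR structures and the forms $\lambda^{-2}D_\lambda^*\theta_0$ converge in $C^\infty_{\rm loc}$ to those of $\mathbb H$. Interior subelliptic estimates for the rescaled equations then give
$$\lambda^2G\circ D_\lambda\to c_0\rho^{-2}\quad\text{in }C^\infty_{\rm loc}(\mathbb H\setminus\{0\}).$$

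Near $\tilde x_0$ write $\Psi=Gn_++\Psi'$, where $n_+$ is the corresponding basis vector and $\Psi'$ is smooth. The other Green's functions are positive, so $m=-\langle n_+,\Psi'(0)\rangle>0$. We can therefore write $\Psi'(0)=n_-+an_+$ with $n_-$ null and $\langle n_+,n_-\rangle=-m$.

Let $\Lambda_\lambda$ be the Lorentz transformation which multiplies $n_\pm$ by $\lambda^{\pm1}$ and fixes their orthogonal complement. Then, in $C^\infty_{\rm loc}(\mathbb H\setminus\{0\})$,
$$\lambda\Lambda_\lambda\Psi\circ D_\lambda\to c_0\rho^{-2}n_++n_-,\qquad D_\lambda^*\theta\to c_1\Theta_0,\qquad c_1=2c_0m.\tag{7.1}$$

The limit of $\Lambda_\lambda U\circ D_\lambda$ has the form considered in (3.13), with $f=-\log\rho+\text{const}$. By (2.4) with $\kappa=0$, it satisfies $s=b=\delta=0$. By (3.5) it also satisfies $V=0$.

Let $\Omega_\lambda=M\setminus\{\rho<\lambda\}$. The boundary integral in Proposition 3.1 is unchanged by pullback and by constant Lorentz transformations. By (7.1) it tends to zero for $\Omega=\Omega_\lambda$. Hence
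$$\int_{\Omega_\lambda}(R^2-4|A|^2)\,d\mu\le-\int_{\Omega_\lambda}\mathcal E\,d\mu+o(1).\tag{7.2}$$

*Step 3: capping the end.* Fix a smooth function $0\le\chi\le1$ on $\mathbb H$ which equals $1$ for $\rho\le\frac12$ and $0$ for $\rho\ge1$. Define a smooth positive contact form $\theta^{(\lambda)}$ on $M$ by setting $\theta^{(\lambda)}=\theta$ on $\Omega_\lambda$ and
$$D_\lambda^*\theta^{(\lambda)}=\chi\,c_1\Theta_\lambda+(1-\chi)D_\lambda^*\theta\qquad\text{on }\{\rho\le1\}.$$

The measure $(R^2-4|A|^2)d\mu$ is invariant under constant rescaling of the contact form. By (2.5), the rescaled region $\{\rho\le\frac12\}$ contributes $8\pi^2+o(1)$ to $I(\theta^{(\lambda)})$. On $\{\frac12\le\rho\le1\}$ the forms converge smoothly to $c_1\Theta_0$, so this region contributes $o(1)$.

Apply (E1) to $\theta^{(\lambda)}$, use (7.2), and let $\lambda\to0$. We obtain
$$\mathcal Q'\le8\pi^2-\int_{M\setminus\{x_0\}}\mathcal E\,d\mu\le 8\pi^2 .$$

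*Step 4: equality.* Suppose $\mathcal Q'=8\pi^2$. Then $\mathcal E\equiv0$. The span of the image of $U$ contains every basis vector of $\mathbb R^\Gamma$, since each is the limit of $\Psi/G_\gamma$ at the corresponding pole. In particular, $U$ is nonconstant.

Apply Proposition 3.2(a) on the complement of the poles in $\widetilde M$, which is simply connected. It shows that $k=2$ and that this complement is locally spherical. The Cartan curvature of $\widetilde M$ thus vanishes on a dense set, and hence everywhere.

Being closed, simply connected and locally spherical, $\widetilde M$ is the standard CR sphere. The finite group $\Gamma\subset PU(2,1)$ fixes a point of the ball, so it is conjugate into $U(2)$. The only unitary involution acting freely on $S^3$ is $-\mathrm{Id}$. Thus $M$ is the standard $\mathbb{RP}^3$.

Conversely, the standard $\mathbb{RP}^3$ has $\mathcal Q'=\frac12\cdot16\pi^2=8\pi^2$. ∎

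## References

[CCC] H.-D. Cao, S.-C. Chang, C.-W. Chen, *$C_0$-positivity and a classification of closed three-dimensional CR torsion solitons*, arXiv:1902.11264.

[CCY] J. S. Case, J.-H. Cheng, P. Yang, *An integral formula for the $Q$-prime curvature in 3-dimensional CR geometry*, arXiv:1709.05367.

[CDG] L. Capogna, D. Danielli, N. Garofalo, *An embedding theorem and the Harnack inequality for nonlinear subelliptic equations*, Comm. Partial Differential Equations 18 (1993).

[CMY] J.-H. Cheng, A. Malchiodi, P. Yang, *A positive mass theorem in three dimensional Cauchy–Riemann geometry*, Adv. Math. 308 (2017). The Green's function expansion is also stated in J.-H. Cheng's survey, arXiv:2606.19801, §3.2.

[CY1] J. S. Case, P. Yang, *A Paneitz-type operator for CR pluriharmonic functions*, Bull. Inst. Math. Acad. Sin. (N.S.) 8 (2013); arXiv:1309.2528.

[CY2] J. S. Case, P. Yang, *A CR invariant sphere theorem*, Proc. Amer. Math. Soc. 153 (2025), 5183–5194. Numbering refers to arXiv:2204.02333.

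[FS] G. B. Folland, E. M. Stein, *Estimates for the $\bar\partial_b$ complex and analysis on the Heisenberg group*, Comm. Pure Appl. Math. 27 (1974).

[G] M. J. Gursky, *The Weyl functional, de Rham cohomology, and Kähler–Einstein metrics*, Ann. of Math. 148 (1998).

[Ge] H. Geiges, *An Introduction to Contact Topology*, Cambridge University Press, 2008.

[JL] D. Jerison, J. M. Lee, *Extremals for the Sobolev inequality on the Heisenberg group and the CR Yamabe problem*, J. Amer. Math. Soc. 1 (1988).

[L] J. M. Lee, *Pseudo-Einstein structures on CR manifolds*, Amer. J. Math. 110 (1988).

[P] G. Perelman, *Ricci flow with surgery on three-manifolds*, arXiv:math/0303109. See also J. Morgan, G. Tian, *Ricci Flow and the Poincaré Conjecture*, AMS, 2007.

[T] Y. Takeuchi, *Nonnegativity of the CR Paneitz operator for embeddable CR manifolds*, Duke Math. J. 169 (2020); arXiv:1908.07672.
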